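\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title[Comparison of regularities]{Uniform and optimal comparison of regularities for geometric collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Mir\'o-Roig attached a notion of regularity to every geometric collection, and compared it with Castelnuovo--Mumford regularity for one collection on an odd-dimensional quadric. We prove a comparison for every geometric collection on every smooth projective variety, in every embedding, with an error that depends only on the dimension. On odd-dimensional quadrics and on projective spaces we find the best bounds valid for all geometric collections. For the collection studied by Costa and Mir\'o-Roig we determine exactly which pairs of regularities occur.
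\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine how far the regularity defined by a geometric collection can be from Castelnuovo--Mumford regularity. Our tools are helix theory, a torus action, differential operators, and a regularity bound for vector bundles that does not involve the rank.

A geometric collection on a smooth complex projective variety $X$ of dimension $n$ is a full exceptional collection of sheaves $\sigma=(E_0,\dots,E_n)$. These collections and their helices $\{E_j\}_{j\in\mathbb Z}$ were studied by Bondal \cite{Bo} and by Bondal and Polishchuk \cite{BP}. Costa and Mir\'o-Roig \cite{CM} used them to define the regularity $s=\Reg_\sigma(F)$ of a coherent sheaf $F$. They asked how $s$ is related to the Castelnuovo--Mumford regularity $r=\Reg^{CM}(F)$ in an embedding $X\subset\PP^N$. For a quadric $Q_n$ of odd dimension, with spinor bundle $\Sigma$, and Kapranov's collection
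\[\kappa=(\cO,\cO(1),\dots,\cO(n-1),\Sigma(n-1)),\]
they proved \cite[Theorem 4.3]{CM} that
\begin{equation}\label{old}
\Big\lfloor\frac{ns}{n+1}\Big\rfloor\le r\le\Big\lfloor\frac{ns}{n+1}\Big\rfloor+1 .
\end{equation}
They later treated a block collection on multiprojective spaces \cite{CM2}. Ballico and Malaspina proved an analogue of \eqref{old} for their Qregularity \cite{BM2} and described the sheaves of regularity $-\infty$ \cite{BM1}. The comparisons known to us all concern specific collections. Mutations, however, produce infinitely many geometric collections, of unbounded rank.

We treat all of them. Write $-K_X\equiv\iota h$, where $h$ is the hyperplane class, and define slopes by $c_1(E)\equiv\operatorname{rk}(E)\mu(E)h$. We prove (Theorem \ref{uniform}) that
\begin{equation}\label{new1}
\Big|\,r-\frac{\iota s}{n+1}+\mu(E_0)\Big|\le C(n)
\end{equation}
for every $X$, every embedding, every $\sigma$ and every $F$ with support of positive dimension.

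On $Q_n$ ($n$ odd) and $\PP^n$, with $n\ge3$, we obtain optimal constants. Let $e(E)$ be the least integer $t$ with $\Hom(E,\cO(t))\ne0$. In this notation \eqref{old} says $-e(E_{-s})\le r\le1-e(E_{-s})$. For an arbitrary geometric collection we prove (Theorem \ref{sharp}) that
\begin{equation}\label{new2}
1-(n-2)\iota-e(E_{2-s})\ \le\ r\ \le\ 2+(n-2)\iota-e(E_{-s}).
\end{equation}
Both equalities occur on each of these varieties (Proposition \ref{optimal}), so the terms $(n-2)\iota$ cannot be avoided once $\sigma$ is allowed to vary. For $\kappa$ itself we sharpen \eqref{old} to a complete list of the pairs $(s,r)$ (Proposition \ref{exact}).

The paper is organized as follows. Section 2 recalls the facts we need on helices and reduces regularity with respect to $\sigma$ to $n$ vanishing conditions. Section 3 proves a vanishing theorem for the bundles in geometric collections on $Q_n$ and $\PP^n$. Section 4 deduces \eqref{new2} and shows that it is optimal. Section 5 proves \eqref{new1}, and gives explicit constants for a class of collections that includes all those on threefolds. Section 6 states what remains open.

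\section{Geometric collections and regularity}

Throughout, $X\subset\PP^N$ is a smooth complex projective variety of dimension $n\ge3$ with canonical bundle $\omega$, and $\sigma$ is a geometric collection with helix $\{E_j\}$. A sheaf that occurs in some geometric collection on $X$ is called a \emph{member}. We use the following facts from \cite{Bo,BP,Pos}; see also \cite[\S2]{CM}.

\begin{itemize}
\item[(G1)] $X$ is Fano, the $E_j$ are vector bundles, $E_{j-n-1}=E_j\otimes\omega$, and $\Ext^q(E_i,E_j)=0$ for $q>0$ and $i\le j$.
\item[(G2)] Mutations define an action of the braid group $B_{n+1}$ on geometric collections. They replace an adjacent pair $(A,B)$ by $(L_AB,A)$ or by $(B,R_BA)$, and the sequences
\begin{gather*}
0\to L_AB\to\Hom(A,B)\otimes A\to B\to0,\\
0\to A\to\Hom(A,B)^*\otimes B\to R_BA\to0
\end{gather*}
are exact. Each thread $(E_j,\dots,E_{j+n})$ lies in the orbit of $\sigma$.
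\end{itemize}
Thus a term of a collection can be moved to any position by mutating the terms it passes. Twisting by a line bundle, or dualizing and reversing the order, also preserves geometric collections.

For $0\le p\le n$ put $R^p_j=R_{E_j}\cdots R_{E_{j-p+1}}E_{j-p}$. In particular $R^0_j=E_j$ and $R^n_j=E_{j+1}$.

\begin{definition}[\cite{CM}]
A coherent sheaf $F$ is \emph{$m$-regular with respect to $\sigma$} if $\Ext^q(R^p_{-m},F)=0$ for $q>0$ and $0\le p\le n$. The least such $m$ is $\Reg_\sigma(F)$.
\end{definition}

When $\sigma$ is not mentioned, ``$m$-regular'' has its usual meaning: $H^q(F(m-q))=0$ for $q>0$. Both regularities are $-\infty$ for sheaves with finite support, and both are integers for all other sheaves \cite{BM1}. From \cite[(3.2), Propositions 3.5 and 3.8]{CM} we take one more fact.

\begin{itemize}
\item[(G3)] $\Reg_\sigma(E_j)=-j$. A sheaf that is $m$-regular with respect to $\sigma$ is also $(m+1)$-regular with respect to $\sigma$, and has a resolution whose $i$-th term is a sum of copies of $E_{-m-i}$, $0\le i\le n$.
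\end{itemize}

We say that $F$ is \emph{resolved by} the bundles $V_i$ if there is an exact sequence $\cdots\to V_1^{b_1}\to V_0^{b_0}\to F\to0$ with $b_i\ge0$. In that case $H^q(F)=0$ as soon as $H^{q+i}(V_i)=0$ for $0\le i\le n-q$. This will be used without comment. The next lemma is due to Arapura \cite[\S3]{Ar}.

\begin{lemma}\label{arapura}
Let $Y\subset\PP^N$ be a projective variety of dimension $k\ge1$ with $\cO_Y$ $m$-regular, $m\ge1$. An $a$-regular sheaf $F$ is resolved by the $\cO(-a-im)$. If $V$ is a $b$-regular vector bundle, then $F\otimes V$ is $(a+b+(k-1)(m-1))$-regular.
\end{lemma}

\begin{proof}
By \cite[Lecture 14]{Mu}, the map $H^0(F(a))\otimes\cO(-a)\to F$ is surjective, and it is surjective on sections in all degrees $\ge a$. The cohomology sequence shows that its kernel is $(a+m)$-regular. Iterating gives the resolution, and tensoring the resolution with $V$ gives the second claim.
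\end{proof}

The following criterion is a helix analogue of the equality of Ext-regularity and Castelnuovo--Mumford regularity over Koszul AS-regular algebras (see \cite{DW}).

\begin{proposition}\label{criterion}
A sheaf $F$ is $m$-regular with respect to $\sigma$ if and only if $\Ext^q(E_{q-m},F)=0$ for $1\le q\le n$.
\end{proposition}

\begin{proof}
Let $N(j,q)$ be the condition that $\Ext^k(R^p_j,F)=0$ for all $k\ge q$ and $0\le p\le n$. We claim that
\[N(j,q)\iff N(j+1,q+1)\ \text{ and }\ \Ext^q(E_{j+1},F)=0 .\]
Since $R^n_j=E_{j+1}=R^0_{j+1}$, either side implies $\Ext^k(E_{j+1},F)=0$ for all $k\ge q$. Given this, the sequences
\[0\to R^p_j\to E_{j+1}^{\,b}\to R^{p+1}_{j+1}\to0,\qquad 0\le p<n,\]
of (G2) yield $\Ext^k(R^p_j,F)\cong\Ext^{k+1}(R^{p+1}_{j+1},F)$ for $k\ge q$. This proves the claim. Apply it $n$ times, starting from $N(-m,1)$. The last condition, $N(n-m,n+1)$, always holds.
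\end{proof}

\begin{definition}
For vector bundles $A,B$ we write $A\preceq B$ if, for every coherent sheaf $G$ and every $q\ge1$,
\[H^{q+i}(G\otimes A\otimes\omega^i)=0\ \text{ for all }i\ge0\quad\Longrightarrow\quad H^q(G\otimes B)=0 .\]
\end{definition}

This relation is reflexive and is preserved by twisting. It is transitive, because the hypothesis for $(G,q)$ implies the hypothesis for each $(G\otimes\omega^i,q+i)$. The next lemma reflects the Koszul property of helix algebras \cite{BP}.

\begin{lemma}\label{linear}
If $F$ is $(-j)$-regular with respect to $\sigma$, then $F$ is resolved by the $E_j\otimes\omega^i$. Consequently, for $j\le k$, the bundle $E_k$ is a quotient of a sum of copies of $E_j$, and
\[E_j\preceq E_k,\qquad E_k^*\preceq E_j^* .\]
\end{lemma}

\begin{proof}
By (G3) there is a surjection $E_j^{\,b}\to F$ whose kernel $M$ is resolved by the $E_{j-1-i}$. For $1\le q+i\le n$ we have $\Ext^{q+i}(E_{j-1+q},E_{j-1-i})=0$, since threads are exceptional. By Proposition \ref{criterion}, $M$ is $(1-j)$-regular with respect to $\sigma$, hence also $(n+1-j)$-regular with respect to $\sigma$. As $E_{j-n-1}=E_j\otimes\omega$, we can repeat the argument with $M$, and so on.

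By (G3) this applies to $F=E_k$. A resolution of a vector bundle by vector bundles stays exact after tensoring with any $G$, so $E_j\preceq E_k$. The last relation follows by applying this to the dual helix.
\end{proof}

Recall that $e(E)=\min\{t:\Hom(E,\cO(t))\ne0\}$. We have $e(E(t))=e(E)+t$, and by Lemma \ref{linear} the sequence $e(E_j)$ is non-decreasing.

\section{Cohomology of the members on $Q_n$ and $\PP^n$}

In this section and the next, $X$ is either $Q_n\subset\PP^{n+1}$ with $n$ odd, or $\PP^n$. Thus $\omega=\cO(-\iota)$ with $\iota=n$ or $\iota=n+1$, and $\cO$ is $1$-regular. The \emph{standard helix} is that of $\kappa$, respectively of $(\cO,\dots,\cO(n))$. It contains all line bundles in increasing order, so
\begin{equation}\label{twist}
\cO\preceq\cO(k)\qquad\text{for }k\ge0 .
\end{equation}
As in \cite{CM}, the spinor bundle is normalized so that $\Sigma^*=\Sigma(-1)$ and there is an exact sequence $0\to\Sigma(-1)\to\cO^b\to\Sigma\to0$. It has no intermediate cohomology, $H^0(\Sigma(-1))=0$, and $\Reg^{CM}(\Sigma)=0$.

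We begin by producing sections. Linearizations of exceptional bundles were used earlier by Polishchuk \cite{P1}.

\begin{lemma}\label{dichotomy}
If $E$ is an exceptional vector bundle on $X$, then $H^0(E)\ne0$ or $H^0(E^*)\ne0$.
\end{lemma}

\begin{proof}
Choose homogeneous coordinates $(u:y:v)$, with $y=(y_i)$, so that in the quadric case the equation is $uv=\sum y_i^2$. Let $\CC^*$ act by $(u:y:v)\mapsto(t^{-1}u:y:tv)$. We normalize weights so that the functions $y_i/u$ and $v/y_i$ have weight $1$. The involution $\tau$ exchanging $u$ and $v$ inverts this action. Both $\CC^*$ and $\tau$ fix $W=X\cap\{u=v=0\}$ pointwise.

The group $\operatorname{Aut}X$ is $PGL_{n+1}$, or $SO_{n+2}$ because $n$ is odd. It is connected and $E$ is rigid, so $g^*E\cong E$ for all $g\in\operatorname{Aut}X$. Since $E$ is simple, the pairs $(t,\ t^*E\xrightarrow{\sim}E)$ form an extension of $\CC^*$ by $\CC^*$. This extension splits, so $E$ has a $\CC^*$-linearization, unique up to a character. Write $E|_W=\bigoplus_wE_{(w)}$ for the weight decomposition. From $\tau^*E\cong E$ we get $E_{(w)}\cong E_{(c-w)}$ for some constant $c$. In particular,
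\begin{equation}\label{sym}
\text{the lowest and highest weight summands of $E|_W$ are isomorphic.}
\end{equation}

Let $V$ be any linearized vector bundle. Let $\alpha(V)$ be the lowest weight of its fibre at $x=(1:0:0)$. Let $\beta(V)$ be the lowest weight of $V|_W$, and $V_{\rm low}$ the corresponding summand. Put
\[Z=X\cap\{u=0\},\quad U=X\setminus Z,\quad X^\circ=X\setminus\{(0:0:1)\},\quad Z^\circ=Z\cap X^\circ .\]
Since $n\ge3$, we have $H^i(X^\circ,V)=H^i(X,V)$ for $i\le1$. With $\mathcal P=\varinjlim V(kZ)/V$, we get an equivariant exact sequence
\[0\to H^0(X,V)\to H^0(U,V)\to H^0(X^\circ,\mathcal P)\to H^1(X,V).\]

The set $U$ is an affine space with origin $x$ and coordinates of positive weight. Hence the lowest weight of $H^0(U,V)$ is $\alpha(V)$.

On $X^\circ$ the sheaf $\mathcal P$ has an increasing filtration with quotients $V(kZ)|_{Z^\circ}$, $k\ge1$. The charts $y_i\ne0$ cover $Z^\circ$. On such a chart, $Z^\circ$ is the product of an open subset of $W$ with a line with coordinate $v/y_i$, and $\cO(kZ)$ is generated by $(y_i/u)^k$. So the sections of $V(kZ)|_{Z^\circ}$ have weights $\ge\beta(V)+k$. Restriction to $W$ identifies those of weight $\beta(V)+k$ with the sections of $V_{\rm low}(k)$. Therefore $H^0(X^\circ,\mathcal P)$ has only weights $>\beta(V)$, and it contains $H^0(W,V_{\rm low}(1))$ in weight $\beta(V)+1$.

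Put $\delta=\alpha-\beta$. The exact sequence now gives:
\begin{enumerate}
\item[(i)] if $\delta(V)\le0$, then $H^0(X,V)\ne0$;
\item[(ii)] if $H^1(X,V)=0$ and $H^0(W,V_{\rm low}(1))\ne0$, then $\delta(V)\le1$.
\end{enumerate}
For $V=E\otimes E^*$, \eqref{sym} gives $V_{\rm low}\cong E_{\rm low}\otimes(E_{\rm low})^*$, so (ii) applies. Since $\delta$ is additive on tensor products, $\delta(E)+\delta(E^*)\le1$. One of these two integers is $\le0$, and (i) concludes the proof.
\end{proof}

A single section is enough to transfer vanishing from $E\otimes E^*$ to $E$.

\begin{lemma}\label{summand}
Let $E$ be a vector bundle on $X$ with a non-zero section. Then $\cO$ is a direct summand of a vector bundle that has a finite filtration with quotients $S^kT_X\otimes E^*$, $k\ge0$. Moreover, each $S^kT_X$ is resolved by the $\cO(-i)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the section and $\cD$ the sheaf of differential operators on $X$. The map
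\[\cD\otimes_{\cO}E^*\to\cO,\qquad P\otimes\phi\mapsto P(\phi(\xi)),\]
is a non-zero morphism of left $\cD$-modules. It is surjective because $\cO$ is a simple $\cD$-module. By the theorem of Beilinson and Bernstein \cite{BB}, quasi-coherent left $\cD$-modules on a complex flag variety $G/P$ have no higher cohomology. Applying this to the kernel, we lift $1\in H^0(\cO)$ to a global section of $\cD_{\le l}\otimes E^*$, for some $l$. This section splits the $\cO$-linear map $\cD_{\le l}\otimes E^*\to\cO$. The filtration by order has the required quotients.

The bundle $T_X$ is $0$-regular. On $\PP^n$ this follows from the Euler sequence. On $Q_n$, the kernel $\psi=\Omega_{\PP^{n+1}}(1)|_{Q_n}$ of $\cO^{n+2}\to\cO(1)$ is $1$-regular, and we use the conormal sequence
\[0\to\cO\to\psi(1)\to\Omega_{Q_n}(2)\cong T_{Q_n}\to0 .\]
By Lemma \ref{arapura} with $m=1$, the summand $S^kT_X$ of $T_X^{\otimes k}$ is $0$-regular for $k\ge1$, and so it is resolved by the $\cO(-i)$. The case $k=0$ is trivial.
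\end{proof}

On $\PP^2$, the cohomology of exceptional bundles is known from work of Dr\'ezet \cite{Dr}. On $\PP^3$, Gould \cite{Go} proved that the bundles obtained from line bundles by mutations are globally generated when their slope is non-negative. We need the following vanishing theorem.

\begin{theorem}\label{vanishing}
Let $E$ be a member on $X$, and let $1\le q\le n$.
\begin{enumerate}
\item[(a)] If $H^0(E)\ne0$, then $H^q(E(t))=0$ for $t\ge(n-1-q)\iota$, except possibly for $(q,t)=(n,-\iota)$.
\item[(b)] $H^q(E(t))=0$ whenever $t+e(E)>(n-1-q)\iota$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $\cA=E\otimes E^*=\cO\oplus\cA_0$. We have $H^p(\cA_0\otimes\omega^{p+1-n})=0$ for all $p\ge1$. For $p<n$ this is (G1), and for $p=n$ it follows from Serre duality and $H^0(\cA_0)=0$. By \eqref{twist},
\[H^p(\cA_0(t))=0\qquad\text{for }p\ge1,\ t\ge(n-1-p)\iota .\]
The same holds for $\cO$, hence for $\cA$, except when $(p,t)=(n,-\iota)$.

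Let $q<n$ and $t\ge(n-1-q)\iota$. Then $t-i\ge(n-1-q-i)\iota$, with strict inequality for $i>0$. So $H^{q+i}(\cA(t-i))=0$ for all $i\ge0$. The resolutions in Lemma \ref{summand} give $H^q(S^kT_X\otimes\cA(t))=0$ for all $k$. By the same lemma, $E(t)$ is a summand of a bundle filtered by the $S^kT_X\otimes\cA(t)$. Hence $H^q(E(t))=0$.

Let $q=n$ and $t>-\iota$. If $H^n(E(t))\ne0$, there is a non-zero map $E\to\cO(-t-\iota)$. Composing it with a section of $E$ gives a non-zero map $E\to E(-t-\iota)$. This is impossible, since $E$ is simple.

(b) Put $E'=E(1-e(E))$, so that $\Hom(E',\cO)=0$. Then $H^0(E')\ne0$ by Lemma \ref{dichotomy}, and $H^n(E'(-\iota))=0$ by Serre duality. Apply (a) to $E'$.
\end{proof}

\section{Regularity of sheaves on $Q_n$ and $\PP^n$}

We can now compare the two regularities on these varieties.

\begin{theorem}\label{sharp}
Let $n\ge3$, and let $X$ be $Q_n$ with $n$ odd, or $\PP^n$. Let $\sigma$ be any geometric collection on $X$, and $F$ a coherent sheaf with support of positive dimension. Put $s=\Reg_\sigma(F)$ and $r=\Reg^{CM}(F)$. Then
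\[1-(n-2)\iota-e(E_{2-s})\ \le\ r\ \le\ 2+(n-2)\iota-e(E_{-s}).\]
In particular, $\big|r-\frac{\iota s}{n+1}+e(E_0)\big|\le(n-1)\iota+2$.
\end{theorem}

\begin{proof}
Put $r_0=2+(n-2)\iota-e(E_{-s})$. By Lemma \ref{linear}, $F$ is resolved by the $E_{-s}(-i\iota)$. For $q\ge1$ and $i\ge0$ we have
\[r_0-q-i\iota+e(E_{-s})-(n-1-q-i)\iota=(q-1)(\iota-1)+1>0 .\]
By Theorem \ref{vanishing}(b), $H^{q+i}(E_{-s}(r_0-q-i\iota))=0$. Hence $H^q(F(r_0-q))=0$, and $r\le r_0$.

For the lower bound put $j=1-s$ and $e_q=e(E_{j+q})$ for $1\le q\le n$. Suppose that the bound fails, that is, $r+e_1\le-(n-2)\iota$. We have $e_q\le e(E_{j+n+2})=e_1+\iota$. Thus $e_q\le e_1+(q-1)\iota$, with strict inequality for $q\ge3$. It follows that
\[t:=-r-i-e_q\ \ge\ (n-1-q-i)\iota\qquad(i\ge0).\]
This inequality is strict if $i>0$ or $q\ge3$, and in particular if $q+i=n$. The member $E_{j+q}^*(e_q)$ has a non-zero section, so Theorem \ref{vanishing}(a) gives
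\[\Ext^{q+i}(E_{j+q},\cO(-r-i))=H^{q+i}(E^*_{j+q}(e_q+t))=0 .\]
By Lemma \ref{arapura}, $F$ is resolved by the $\cO(-r-i)$. Hence $\Ext^q(E_{j+q},F)=0$ for $1\le q\le n$. By Proposition \ref{criterion}, $F$ is $(s-1)$-regular with respect to $\sigma$, a contradiction.

Finally, $e(E_j)$ is non-decreasing and $e(E_{j+n+1})=e(E_j)+\iota$. So $\big|e(E_j)-e(E_0)-\frac{\iota j}{n+1}\big|\le\frac{n\iota}{n+1}$ for all $j$, which gives the last assertion.
\end{proof}

Neither constant can be improved.

\begin{proposition}\label{optimal}
On each $X$ as in Theorem \ref{sharp}, each of the two displayed inequalities is an equality for some geometric collection $\sigma$ and some vector bundle $F$.
\end{proposition}

\begin{proof}
Let $S=\Sigma$ on $Q_n$ and $S=\cO$ on $\PP^n$. We construct bundles $A_k$ such that some geometric collection begins with $A_k$ and ends with $\cO$. We can take $A_0=S(-1)$, which immediately precedes $\cO$ in the standard helix. Given $(A_k,\dots,\cO)$, the next thread ends with $(\cO,A_k\otimes\omega^{-1})$. Mutate this pair to $(A_{k+1},\cO)$ and move $A_{k+1}$ to the front. By (G2) we have exact sequences
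\[0\to A_{k+1}\to\cO^{b_k}\to A_k\otimes\omega^{-1}\to0 .\]

Let $G$ be $\cO(1)$ or $S^*(1)$. Then $H^0(A_0\otimes G)\ne0$, and $H^k(G\otimes\omega^{k+1})=0$ for $0\le k\le n-2$. For these $k$ we get injections
\[H^k(A_k\otimes G\otimes\omega^k)\hookrightarrow H^{k+1}(A_{k+1}\otimes G\otimes\omega^{k+1}).\]
Put $A=A_{n-1}$ and $b=(n-2)\iota-1$. Then $H^{n-1}(A\otimes G\otimes\omega^{n-1})\ne0$. By Serre duality, for the two choices of $G$,
\[H^1(A^*(b))\ne0,\qquad\Ext^1(A(-b),S)\ne0 .\]
Also $e(A)\le0$, because $A$ embeds in a trivial bundle. Moreover $e(A^*)\ge1$, because $(A,\cO)$ is an exceptional pair and so $H^0(A)=0$.

Choose $\sigma$ with $E_0=A^*$, and let $F=A^*$. Then $s=0$ and
\[r\ge b+2\ge2+(n-2)\iota-e(E_0).\]
So the upper bound is attained.

Choose instead $\sigma$ with $E_2=A(-b)$, and let $F=S$. Then $r=0$, and $s\ge0$ by Proposition \ref{criterion}. Hence $e(E_{2-s})\le e(E_2)\le-b$, that is,
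\[1-(n-2)\iota-e(E_{2-s})\ge0=r .\]
So the lower bound is attained.
\end{proof}

For Kapranov's collection, Proposition \ref{criterion} leads to a complete answer.

\begin{proposition}\label{exact}
Let $X=Q_n$ and $\varphi(s)=\lfloor ns/(n+1)\rfloor$. The pairs of integers $(\Reg_\kappa(F),\Reg^{CM}(F))$ that occur are exactly
\begin{itemize}
\item $(s,\varphi(s)+1)$ for all $s\in\mathbb Z$, and
\item $(s,\varphi(s))$ for $s\not\equiv1,2\pmod{n+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
The sheaf $E_{-s}$ realizes $(s,\varphi(s)+1)$ by \cite[Proposition 4.4]{CM}. By \eqref{old}, it remains to decide when $(s,\varphi(s))$ occurs. Write $j=-s=\lambda(n+1)+\rho$ with $0\le\rho\le n$, and put $k=\lambda n+\rho=-\varphi(s)$. The excluded residues correspond to $\rho=n$ and $\rho=n-1$.

Let $\rho\ge n-1$ and let $F$ be $(-k)$-regular, so that $\Ext^q(\cO(k+q),F)=0$ for $q\ge1$. For $1\le q\le n$ we have $E_{j+1+q}=\cO(k+q)$, unless $\rho=q=n$. In that case $E_{j+1+n}=\Sigma(k+n-1)$ embeds in a sum of copies of $\cO(k+n)$, so again $\Ext^n(E_{j+1+n},F)=0$. Thus $\Reg_\kappa(F)\le s-1$, and the pair does not occur.

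Let $\rho\le n-2$, and let $F=\psi(k+1)$ be the kernel of $\cO(k+1)^{n+2}\to\cO(k+2)$. It is $(-k)$-regular. The bundle $E_{j+2}$ is $\cO(k+2)$ or $\Sigma(k+1)$. It has a non-zero map to $\cO(k+2)$ and none to $\cO(k+1)$. Hence $\Ext^1(E_{j+2},F)\ne0$, and $s'=\Reg_\kappa(F)\ge s$. By \eqref{old},
\[\varphi(s)\le\varphi(s')\le\Reg^{CM}(F)\le\varphi(s),\]
so these numbers are equal. If $s'>s$, then $\varphi(s')=\varphi(s'-1)$, which forces $s'\equiv1\pmod{n+1}$. We have just excluded this, so $s'=s$.
\end{proof}

\section{Regularity of sheaves on arbitrary varieties}

The arguments of Section 3 use homogeneity. In general we replace them by the proposition below. Bounds for the regularity of a tensor product in terms of its factors are well known \cite{Ar,ES}; we need a bound in the opposite direction, independent of the rank. Step 2 of the proof adapts an argument of Mumford \cite[Lecture 14]{Mu}.

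\begin{proposition}\label{rankfree}
Let $Y\subset\PP^N$ be a smooth connected projective variety of dimension $k\ge1$ and degree at most $d$, with hyperplane class $h$. Let $E$ be a vector bundle of rank $\rho>0$ such that, in rational cohomology,
\[\operatorname{ch}(E)=\rho\sum_{i=0}^k\gamma_ih^i,\qquad|\gamma_1|\le1 .\]
Suppose that $E\otimes E^*$ is $m$-regular, $m\ge1$. Then $\Reg^{CM}(E)$ and all $|\gamma_i|$ are bounded above by a function of $k,d,m$ alone.
\end{proposition}

\begin{proof}
Here ``bounded'' means bounded in terms of $k,d,m$. The hypotheses pass to $E^*$ and, for $k\ge2$, to smooth hyperplane sections.

The summand $\cO_Y$ of $E\otimes E^*$ is $m$-regular. Hence $P(t)=\chi(\cO_Y(t))$ satisfies $0<P(t)=h^0(\cO_Y(t))\le d\binom{t+k}{k}$ for integers $t\ge m$, and so $P$ has bounded coefficients. With $\partial=d/dt$, put $\Gamma=\sum\gamma_i\partial^i$ and $\Gamma^*=\sum(-1)^i\gamma_i\partial^i$. By Riemann--Roch,
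\begin{gather*}
p(t):=\chi(E(t))/\rho=\Gamma P(t),\qquad p^*(t):=\chi(E^*(t))/\rho=\Gamma^*P(t),\\
\chi(E\otimes E^*(t))/\rho^2=\Gamma\Gamma^*P(t).
\end{gather*}

We use induction on $k$. If $k=1$, then $p(m+1)=P(m+1+\gamma_1)\ge P(m)>0$. So $E(m+1)$ has a non-zero section, which gives a generically surjective map $E\otimes E^*(m-1)\to E(2m)$. Hence $H^1(E(2m))=0$.

Let $k\ge2$. By induction $\gamma_1,\dots,\gamma_{k-1}$ are bounded, and there is a bounded integer $b\ge m$ such that $E|_Z$ and $E^*|_Z$ are $b$-regular for every smooth hyperplane section $Z$. For any vector bundle $V$, the restriction sequence and Serre vanishing show that
\begin{equation}\label{restr}
V|_Z\ \text{is $c$-regular}\quad\Longrightarrow\quad H^q(V(t))=0\ \text{ for }q\ge2,\ t\ge c .
\end{equation}

\emph{Step 1: $\gamma_k$ and $h^1(E(b))/\rho$ are bounded.} Since $E^*|_Z(b)$ is globally generated, $H^0(E|_Z(t))=0$ for $t<-b$. Therefore
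\[\frac{h^0(E(b))}\rho\le\sum_{t=-b}^b\frac{h^0(E|_Z(t))}\rho\le(2b+1)\big(p(b)-p(b-1)\big).\]
The right side does not involve $\gamma_k$, so it is bounded. By \eqref{restr}, $\rho\,p(b)=h^0(E(b))-h^1(E(b))$. Thus $p(b)$ is bounded above, and so is $p^*(b)$. On the other hand,
\[p+p^*=\Gamma\Gamma^*P+P-(\Gamma-1)(\Gamma^*-1)P .\]
At $t=b$ the first two terms on the right are non-negative. The third does not involve $\gamma_k$, because $\partial^{k+1}P=0$. So $p(b)+p^*(b)$ is bounded below, and $p(b)$ is bounded. Both claims follow, since the coefficient of $\gamma_k$ in $p(b)$ is $\deg Y\ge1$.

Fix a bounded integer $M$ with $h^1(E(b))\le M\rho$, and put $a=b+M+1$.

\emph{Step 2: the sections of $E(a)$ have no common zero.} Suppose they all vanish at $y$. Then so do all sections of $E(t)$ for $t\le a$. Choose a smooth hyperplane section $Z$ through $y$. For $b<t\le a$ we have an exact sequence
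\[H^0(E(t))\to H^0(E|_Z(t))\to H^1(E(t-1))\to H^1(E(t))\to0 .\]
As $E|_Z(t)$ is globally generated, the cokernel of the first map surjects onto the fibre at $y$. So $h^1(E(t))\le h^1(E(t-1))-\rho$. This gives $h^1(E(a))<0$, a contradiction.

\emph{Step 3: vanishing of $H^1$.} By Step 2, the bundle $G=H^0(E(a))\otimes E^*(-a)$ surjects onto $\cO_Y$. Its Koszul complex gives an exact sequence
\[\cdots\to E\otimes\wedge^2G\to E\otimes G\to E\to0 .\]
By hypothesis, $H^1(E\otimes G(t))=0$ for $t\ge a+m$. For $2\le i\le k$, the bundle $E\otimes\wedge^iG$ is a summand of a sum of copies of $E\otimes(E^*)^{\otimes i}(-ia)$. By Lemma \ref{arapura}, the regularity of its restriction to $Z$ is bounded above. By \eqref{restr}, $H^i(E\otimes\wedge^iG(t))=0$ for all $t$ beyond a bounded value. Hence the same is true of $H^1(E(t))$. Together with \eqref{restr} for $V=E$, this bounds $\Reg^{CM}(E)$.
\end{proof}

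Let $X\subset\PP^N$ again be any $n$-fold with a geometric collection. Since $K_0(X)$ has rank $n+1$, the classes $1,h,\dots,h^n$ form a basis of the rational Chow ring. So the rational numbers $\iota$ and $\mu(E)$ of the introduction are defined. We have $0<\iota\le n+1$, because the index of a Fano $n$-fold is at most $n+1$.

\begin{theorem}\label{uniform}
For each $n\ge3$ there is a constant $C(n)$ with the following property. Let $X\subset\PP^N$ be a smooth projective $n$-fold and $\sigma=(E_0,\dots,E_n)$ a geometric collection on $X$. Then every coherent sheaf $F$ with support of positive dimension satisfies
\[\Big|\Reg^{CM}(F)-\frac{\iota}{n+1}\Reg_\sigma(F)+\mu(E_0)\Big|\le C(n).\]
\end{theorem}

\begin{proof}
Smooth Fano $n$-folds form a bounded family \cite{KMM}. So there are $\ell$ and $d$, depending only on $n$, such that $\omega^{-\ell}$ is very ample of degree at most $d$. By (G1), for each member $E$ the bundle $E\otimes E^*$ is $n$-regular with respect to $\omega^{-\ell}$. Apply Proposition \ref{rankfree} in this embedding, after twisting $E$ by the power of $\omega^\ell$ that makes $0\le\gamma_1<1$. The slope of $E$ with respect to $\omega^{-\ell}$ is $\mu(E)/(\ell\iota)$, and $\iota\le n+1$. We obtain $c=c(n)$ such that
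\begin{equation}\label{V}
H^q(E)=0\qquad\text{for all $q>0$ and all members $E$ with }\mu(E)\ge c .
\end{equation}
Put $s=\Reg_\sigma(F)$, $r=\Reg^{CM}(F)$ and $\mu=\mu(E_0)$.

Let $k=\lceil s/(n+1)\rceil$. By Lemma \ref{linear}, $F$ is resolved by the $E_0\otimes\omega^{k+i}$. By \eqref{V}, $F$ is $t$-regular for every integer $t\ge c-\mu+(k+n)\iota+n$. Hence
\[r+\mu-\frac{\iota s}{n+1}\le c+(n+1)\iota+n+1 .\]

By Kodaira vanishing $\cO_X$ is $n$-regular, so $F$ is resolved by the $\cO(-r-in)$. Now let $k=\lceil1-s/(n+1)\rceil$, and suppose that
\[r+\mu\le-c-n^2-(k+n)\iota .\]
By \eqref{V}, the sheaf $F\otimes E_0^*\otimes\omega^a$ then has no higher cohomology for $a\le k+n$. For $1\le q\le n$ we have $1-s+q\le k(n+1)$, so Lemma \ref{linear} gives
\[E_0^*\otimes\omega^k=E^*_{k(n+1)}\preceq E^*_{1-s+q}.\]
Hence $\Ext^q(E_{1-s+q},F)=0$. By Proposition \ref{criterion}, $F$ is $(s-1)$-regular with respect to $\sigma$, a contradiction. Therefore
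\[r+\mu-\frac{\iota s}{n+1}>-c-n^2-(n+2)\iota .\]
Since $\iota\le n+1$, the theorem follows.
\end{proof}

We call $\sigma$ \emph{constructive} if every line bundle on $X$ occurs in some collection of the braid group orbit of $\sigma$. For such collections the constants can be made explicit.

\begin{theorem}\label{constructive}
Suppose that $\omega=\cO(-\iota)$ for an integer $\iota$, and that $\sigma$ is constructive. With $F,r,s$ as above,
\[n+1-(n-1)\iota-e(E_{2-s})\ \le\ r\ \le\ 2+(n-2)\iota-e(E_{-s}).\]
\end{theorem}

\begin{proof}
By a \emph{chain} from $A$ to $B$ we mean a sequence $A=B_0,\dots,B_l=B$, $l\ge1$, in which each $(B_i,B_{i+1})$ is the first pair of a geometric collection. By Lemma \ref{linear}, a chain gives $A\preceq B$ and $B^*\preceq A^*$. It also makes $B$ a quotient of a sum of copies of $A$, so $\Hom(A,B)\ne0$.

Let $E$ be in the helix of $\sigma$ and let $L$ be a line bundle. Both are first terms of collections in the orbit of $\sigma$. By Dehornoy's theorem \cite{De}, each braid is represented by a word in the standard generators in which the first generator does not occur with both signs. Right mutation of the first pair replaces the first term by the second, and mutations of the other pairs fix the first term. So $E\cong L$, or there is a chain from $L$ to $E$, or there is a chain from $E$ to $L$. As $E$ is simple, non-zero maps in both directions force $E\cong L$. We conclude:
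\begin{enumerate}
\item[(i)] if $\Hom(E,L)=0$, there is a chain from $L$ to $E$;
\item[(ii)] if $\Hom(E,L)\ne0$, then $L^*\preceq E^*$.
\end{enumerate}

Let $q\ge1$ and $t+e(E)>(n-1-q)\iota$. Apply (i) to $L=\cO((n-1-q)\iota-t)$. We obtain the helix $\{G_j\}$ of a geometric collection with $G_0=L$ and $G_1\preceq E$. For $i\ge0$,
\[H^{q+i}(G_1(t)\otimes\omega^i)=\Ext^{q+i}(G_{(q+i+1-n)(n+1)},G_1).\]
This group vanishes by (G1) if $q+i<n$. It vanishes if $q+i=n$ because $(G_1,\dots,G_{n+1})$ is exceptional. So $H^q(E(t))=0$, which is the conclusion of Theorem \ref{vanishing}(b). The upper bound now follows exactly as in Theorem \ref{sharp}.

Put $j=1-s$ and $a=e(E_{j+1})$, and suppose that $r+a\le n-(n-1)\iota$. For $1\le p\le n$ we have $-a-(p-1)\iota\ge r-p$, so $H^p(F(-a)\otimes\omega^{p-1})=0$. By (ii) and Lemma \ref{linear},
\[\cO(-a)\otimes\omega^{q-1}\preceq E_{j+1}^*\otimes\omega^{q-1}\preceq E^*_{j+q}\qquad(1\le q\le n).\]
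Hence $\Ext^q(E_{j+q},F)=0$ for these $q$. By Proposition \ref{criterion} this contradicts the minimality of $s$.
\end{proof}

\section{Final comments}

The threefolds with a geometric collection are $\PP^3$, $Q_3$, $V_5$ and the varieties $V_{22}$. Each has a geometric collection whose helix contains all line bundles. Mutations act transitively on their geometric collections, by Polishchuk \cite{P2} and by Nordskova and Van den Bergh \cite{NV}. So every geometric collection on a threefold is constructive, and Theorem \ref{constructive} applies to it.

For general $X$ and $\sigma$ we have not determined the best value of $C(n)$. The bundle $A^*$ of Proposition \ref{optimal} is globally generated, so its slope is non-negative. The example $F=E_0=A^*$ on $\PP^n$ therefore shows that $C(n)\ge n^2-n-1$. The induction in Proposition \ref{rankfree} gives a much larger upper bound. This leaves the following question.

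\begin{problem}
Do the inequalities of Theorem \ref{constructive} hold for every geometric collection, constructive or not?
\end{problem}

By Theorem \ref{sharp} and the remark above, the answer is yes for odd-dimensional quadrics and projective spaces in their standard embeddings, and for all threefolds.

\end{document}
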